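\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SO}{\operatorname{SO}}

\title[Finite groups acting on a $4$-manifold]
{Why are finite groups acting smoothly on a $4$-manifold almost nilpotent of class $2$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundet i Riera and S\'aez--Calvo proved that a finite group of diffeomorphisms of a closed connected $4$-manifold has a subgroup of bounded index whose commutator subgroup is central and cyclic and, if nontrivial, has a union of tori as its fixed point set. We give a short proof of this theorem which relies only on classical results. In particular, it does not use the classification of finite simple groups.
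\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
A closed manifold may support effective actions of arbitrarily large finite groups, but the algebraic structure of these groups is strongly constrained. In dimension $4$ this is made precise by the main theorem of Mundet i Riera and S\'aez--Calvo \cite{MSC}, of which we give a new proof.

\begin{theorem}
\label{thm:main}
Given a closed connected smooth $4$-manifold $X$, there is a number $C$ such that each finite group $G<\Diff(X)$ contains a subgroup $G_0$ of index at most $C$ with these properties:
\begin{enumerate}
\item the nilpotency class of $G_0$ is at most $2$;
\item the group $[G_0,G_0]$ is cyclic, possibly trivial;
\item the fixed point set of $[G_0,G_0]$ is all of $X$ or a disjoint union of embedded tori.
\end{enumerate}
\end{theorem}

\begin{remark}
The finiteness of $G$ and the connectedness of $X$ are left implicit in the statement of this theorem in the preprint version of \cite{MSC}. Property (1) extends to disconnected $X$: pass to the subgroup preserving all components and apply the theorem to each of them. Property (2) does not extend, because products of two arbitrarily large Heisenberg groups act effectively on two copies of $T^2\times S^2$ \cite{CPS1}.
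\end{remark}

For a finite group $G$, let $\alpha(G)$ be the smallest index of an abelian subgroup. We deduce Theorem \ref{thm:main} from the following dichotomy.

\begin{theorem}
\label{thm:torus}
Given a closed connected oriented smooth $4$-manifold $X$, there is a number $C$ with the following property. If a finite group $G<\Diff(X)$ acts trivially on $H^*(X;\ZZ)$, then either $\alpha(G)\leq C$ or $G$ preserves an embedded torus of nonzero self-intersection.
\end{theorem}

The bound on $\alpha(G)$ comes from an algebraic criterion. The \emph{automizer} of a subgroup $A\leq G$ is $W_G(A)=N_G(A)/C_G(A)$.

\begin{theorem}
\label{thm:groups}
Let $G$ be a finite group. If every abelian subgroup $A\leq G$ can be generated by $r$ elements and satisfies $\sharp W_G(A)\leq J$, then $\alpha(G)$ is bounded above in terms of $J$ and $r$.
\end{theorem}

\subsection{Jordan property and earlier work}
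A group is called Jordan if $\alpha$ is bounded on its finite subgroups. Ghys asked whether diffeomorphism groups of closed manifolds are Jordan. Mundet i Riera \cite{M1} proved this, by elementary means, for $4$-manifolds with nonzero Euler characteristic, while Csik\'os, Pyber and Szab\'o \cite{CPS1} disproved it for $T^2\times S^2$.

The proof of Theorem \ref{thm:main} in \cite{MSC} depends on the classification of finite simple groups (CFSG), through a reduction theorem of Mundet i Riera and Turull \cite{MT}. Later, Csik\'os, Pyber and Szab\'o \cite{CPS2} obtained nilpotent subgroups of bounded index in all dimensions. Their theorem also uses the CFSG, and it does not give class $2$. Whether the CFSG can be avoided in results of this kind is asked in \cite{CPS2} and in the survey \cite{M3}.

The case $J=1$ of Theorem \ref{thm:groups} is a theorem of Zassenhaus \cite{Z}, and the general statement follows easily from \cite{MT}. What we contribute here is an elementary proof.

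\subsection{Main ideas of the proofs}
Assume that $G$ acts trivially on cohomology. A torus $T$ with $T\cdot T\neq0$ then meets all its translates. If $T$ is fixed pointwise by an element of large order, Jordan's theorem at an intersection point forces the translates to coincide with $T$. So $G$ acts effectively on a line bundle over $T$, and its structure is easy to describe (Section \ref{s:surfaces}).

If there is no such torus, we show that $\alpha(G)$ is bounded. By Theorem \ref{thm:groups}, proved in Section \ref{s:groups}, this comes down to bounding automizers of abelian subgroups, which is done in Sections \ref{s:nonfree} and \ref{s:free}. Section \ref{s:proofs} assembles the pieces. Splitting the problem in this way removes the need for \cite{MT} and \cite{M1}, and also for the localization computation and the analysis of $p$-groups and $\{p,q\}$-groups in \cite{MSC}.

Several ingredients are borrowed, although we prove them all. Lemma \ref{lemma:surface} is a variant of results in \cite{M2,MSC}. The cohomological arguments of Sections \ref{s:nonfree} and \ref{s:free} are condensed versions of arguments in \cite{MSC}. Lemma \ref{lemma:invariant} has two precedents: the invariance of holomorphic tori of negative self-intersection in \cite{MSC}, and the use of Jordan's theorem at common fixed points in \cite{M1}. The count in Lemma \ref{lemma:count} is modelled on Jordan's original proof of his theorem (see \cite{Br}), and its final arithmetic step also appears in \cite{M1}.

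\subsection{Conventions and notation}
Manifolds and actions are smooth, and cohomology has integer coefficients unless others are indicated. We write $\sharp S$ for the size of a set $S$, $Z(H)$ for the center of a group $H$, and $H^n$ for the subgroup generated by all $n$-th powers. A {\bf CT group} is a finite subgroup of $\Diff(X)$ acting trivially on $H^*(X)$. Outside Section \ref{s:groups}, {\bf bounded} means bounded above in terms of $X$ alone.

\section{First simplifications}
\label{s:first}

Until Subsection \ref{ss:main}, $X$ is a closed connected oriented $4$-manifold, so CT groups preserve its orientation. Let $\tau$ be the order of the torsion subgroup of $H^*(X)$. Choose $D\geq\tau$ such that $\dim H^*(X;\ZZ/p)\leq D$ for all primes $p$. We use the following classical facts.

\begin{itemize}
\item (Minkowski; see \cite[\S2]{M1}.) Every finite subgroup of $\Diff(X)$ has a CT subgroup of bounded index.
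\item (Mann--Su \cite[Theorem 2.5]{MS}.) There is an $r$ such that every finite abelian subgroup of $\Diff(X)$ can be generated by $r$ elements.
\item (Smith theory \cite[III.4]{Bo}.) If a finite $p$-group $P$ acts on $X$, then $\dim H^*(X^P;\ZZ/p)\leq D$.
\item (Jordan; see \cite{Br}.) There is a $j_0$ such that every finite subgroup of $\SO(4)$ has a normal abelian subgroup of index at most $j_0$.
\end{itemize}

Given a CT group $G$, we always fix a $G$-invariant Riemannian metric. Each stabilizer $G_x$ embeds in $\SO(T_xX)$. Hence the fixed point set of a nontrivial subgroup of $G$ is a finite disjoint union of points and closed surfaces.

The subgroup fixing a connected surface $F$ pointwise acts faithfully by rotations on each normal plane, so it is cyclic. It has at most two elements if $F$ is nonorientable, since a rotation of order greater than $2$ would orient the normal bundle.

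\section{Finite groups with a bound on the automizers}
\label{s:groups}

This section proves Theorem \ref{thm:groups}. All groups in it are finite. We use four textbook results (see \cite[\S\S5.2, 9.1, 10.1]{Rob}).
\begin{itemize}
\item A maximal normal abelian subgroup of a nilpotent group is its own centralizer.
\item If $B\leq H$ is abelian, the transfer is a homomorphism $H\to B$. Its value at $x$ has the form $\prod_i t_i^{-1}x^{n_i}t_i$, where $t_i\in H$, each factor lies in $B$, and $\sum_i n_i=[H:B]$.
\item (Burnside.) A Sylow subgroup which is central in its normalizer has a normal complement.
\item (Wielandt \cite{W}.) If $H$ has an abelian Hall $\pi$-subgroup $B$, then each $\pi$-subgroup of $H$ lies in a conjugate of $B$.
\end{itemize}

\subsection{Powers and transfer}

\begin{lemma}
\label{lemma:powers}
Suppose that all abelian subgroups of $H$ can be generated by $r$ elements.
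\begin{enumerate}
\item If $\alpha(H)\leq n$, then the characteristic subgroup $H^{n!}$ is abelian and has index at most $n(n!)^r$.
\item If $A\leq H$ is abelian, then at most $n^{r^2}$ automorphisms of $A$ are trivial on $A^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B$ is abelian of index at most $n$, then $B^{n!}\leq H^{n!}\leq B$, which gives (1). If $\phi\in\Aut(A)$ is trivial on $A^n$, then $a\mapsto\phi(a)a^{-1}$ is a homomorphism from $A$ to its $n$-torsion, which has at most $n^r$ elements. This gives (2).
\end{proof}

Fix $J$ and $r$, and put $m=J!$. Call a group \emph{admissible} if it satisfies the hypothesis of Theorem \ref{thm:groups}. Subgroups of admissible groups are admissible. In the rest of this section, bounded means bounded in terms of $J$ and $r$.

\begin{lemma}
\label{lemma:transfer}
Let $H$ be admissible.
\begin{enumerate}
\item If $H$ is nilpotent, then $\alpha(H)\leq J$.
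\item Every $z\in Z(H)\cap[H,H]$ satisfies $z^m=1$.
\item If $p>Jm^r$ and $P$ is a Sylow $p$-subgroup with $N_H(P)=C_H(P)$, then $P\leq Z(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A maximal normal abelian subgroup $A$ has index $\sharp W_H(A)\leq J$.

(2) We may assume that $z$ lies in a Sylow subgroup $P$. A maximal normal abelian subgroup $A$ of $P$ contains $z$. The transfer $H\to A$ kills $[H,H]$ and sends $z$ to $z^{[H:A]}$. So the order of $z$ divides $[P:A]$, which is at most $J$.

(3) The group $P$ is abelian and has a normal complement $N$. For any prime $q$, the number of Sylow $q$-subgroups of $N$ is prime to $p$, so $P$ normalizes one of them, say $Q$. By (1) and Lemma \ref{lemma:powers}, $Q^m$ is abelian and $\sharp(Q/Q^m)<p$. Also $\sharp W_H(Q^m)<p$. Thus $P$ acts trivially on $Q^m$ and on $Q/Q^m$, and hence on $Q$, because the orders of $P$ and $Q$ are coprime. Since $q$ is arbitrary, $P$ centralizes $N$.
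\end{proof}

\subsection{Chains of centralizers}
A \emph{chain} in $G$ is a sequence $x_1,\dots,x_k$ of distinct nontrivial elements of prime power order such that
$$x_j\in[H_{j-1},H_{j-1}]\quad\text{for all $j$,}$$
where $H_0=G$ and $H_j=C_G(x_1,\dots,x_j)$. The terms of a chain commute, and any subsequence of a chain is a chain.

\begin{lemma}
\label{lemma:chains}
Chains in admissible groups have bounded length.
\end{lemma}
\begin{proof}
\emph{Step 1: each prime occurs a bounded number of times.} The terms of a chain generate an abelian group, so at most $m^r$ of them satisfy $x^m=1$. Consider now a chain $x_1,\dots,x_k$ of $p$-elements with $x_j^m\neq1$ for all $j$. If $x_1^{a_1}\cdots x_k^{a_k}=1$, then each partial product $x_1^{a_1}\cdots x_j^{a_j}$ lies in $Z(H_j)\cap[H_j,H_j]$, so its $m$-th power is trivial. Hence $x_j^{ma_j}=1$ for all $j$. It follows that $\la x_1,\dots,x_k\ra$ surjects onto $\la x_1^m\ra\times\dots\times\la x_k^m\ra$, so $k\leq r$.

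It therefore suffices to bound the length $k$ of a chain in an admissible group $G$ whose terms belong to distinct primes, all greater than $2Jm^r$.

\emph{Step 2: many of these primes share an abelian Hall subgroup.} Let $p$ be one of the primes, and let $P$ be a Sylow $p$-subgroup of $G$. By Lemma \ref{lemma:transfer}(1), $P$ is abelian, so by Burnside's theorem it is a direct factor of $C_G(P)$. A nontrivial element of $W_G(P)$ fixes at most $\sharp P/p$ elements of $P$. So for at least half of the elements $g\in C_G(P)$, the $p$-part of $g$ has trivial stabilizer in $W_G(P)$.

For such $g$, Lemma \ref{lemma:transfer}(3) applies to $H=C_G(g)$ and gives $P\leq Z(C_G(g))$. In particular, $g$ determines $P$. Letting $P$ vary, we find at least
$$[G:N_G(P)]\cdot\frac{\sharp C_G(P)}2\geq\frac{\sharp G}{2J}$$
elements $g$ such that $Z(C_G(g))$ contains a Sylow $p$-subgroup of $G$. By averaging, some $g$ has this property for a set $\pi$ of at least $k/(2J)$ of our primes. Then $Z(C_G(g))$ contains an abelian Hall $\pi$-subgroup $B$ of $G$.

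\emph{Step 3: the set $\pi$ is small.} Pass to the subchain corresponding to $\pi$, keeping the notation $x_j,H_j$. By Wielandt's theorem we may assume that $B$ contains all the $x_j$. The groups $N_j=N_G(B)\cap H_j$ then contain $C_G(B)$. We claim that they decrease strictly. This gives $2^{\sharp\pi}\leq J$, and finishes the proof.

Suppose that $N_{j-1}=N_j$, and write $H=H_{j-1}$, $x=x_j$. Then $N_H(B)$ centralizes $x$. Let $y$ be a power of $x$, and let $t\in H$ satisfy $t^{-1}yt\in B$. Both $B$ and $tBt^{-1}$ are Hall $\pi$-subgroups of $C_H(y)$, so $ct\in N_H(B)$ for some $c\in C_H(y)$. Hence $t$ centralizes $y$. Consequently the transfer $H\to B$ sends $x$ to $x^{[H:B]}\neq1$, which contradicts $x\in[H,H]$.
\end{proof}

\subsection{Counting elements}

\begin{lemma}
\label{lemma:count}
Let $L$ be admissible, let $n\geq J$, and let $Z$ be a central subgroup of order at most $n$. If $\alpha(C_L(g))\leq n$ for all $g\in L\setminus Z$, then $\alpha(L)$ is bounded in terms of $n$ and $r$.
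\end{lemma}
\begin{proof}
Put $e=n!$. By Lemma \ref{lemma:powers}(1):
\begin{itemize}
\item[($\star$)] if $x,y\in C_L(g)$ for some $g\notin Z$, then $x^e$ and $y^e$ commute.
\end{itemize}
Let $\Omega=\{x\in L\mid x^{e^4}\notin Z\}$. An abelian subgroup disjoint from $\Omega$ has order at most $c:=(ne^4)^r$.

For $x,y\in\Omega$ write $x\sim y$ if $x^{e^2}$ and $y^{e^2}$ commute. This is an equivalence relation. Indeed, if $x\sim y\sim w$, then applying ($\star$) with $g=y^{e^2}$, $g=x^{e^3}$ and $g=w^{e^4}$ gives successively
$$[x^{e^3},w^{e^3}]=1,\qquad[x^e,w^{e^4}]=1,\qquad[x^{e^2},w^e]=1.$$

The group $L$ permutes the equivalence classes by conjugation. Let $M_E$ be the stabilizer of a class $E$. It normalizes the abelian group $A_E=\la x^{e^2}\mid x\in E\ra$, which is not contained in $Z$. Since $\sharp W_L(A_E)\leq n$, we get
$$\alpha(M_E)\leq n^2.$$
Let $E^*$ be the set of elements of $L\setminus Z$ which commute with some element of $E$. Then $E\subseteq E^*\subseteq M_E$, and by ($\star$) the sets $E^*$ are pairwise disjoint. Moreover $M_E\cap\Omega=E$, because $y^e$ centralizes $A_E$ for every $y\in M_E$.

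For $Z\leq M\leq L$ put $R(M)=\{g\in M\setminus Z\mid C_M(g)\cap\Omega=\emptyset\}$. We have obtained partitions
\begin{equation}
\label{eq:partitions}
L=Z\sqcup R(L)\sqcup\bigsqcup_E E^*,\qquad M_E=Z\sqcup R(M_E)\sqcup E^*.
\end{equation}
Each $g\in R(M)$ satisfies $\sharp C_M(g)\leq nc$. As $R(M)$ is a union of conjugacy classes of $M$, it follows that $\sharp R(M)/\sharp M\in d^{-1}\ZZ$, where $d=(nc)!$.

Let $E_1,\dots,E_s$ represent the $L$-orbits of classes, and write $M_i=M_{E_i}$. The conjugates of $E_i^*$ fill a proportion $\sharp E_i^*/\sharp M_i$ of $L$. Counting elements in (\ref{eq:partitions}), we obtain
\begin{equation}
\label{eq:count}
\sum_{i=1}^s\frac1{[M_i:Z]}-\frac1{[L:Z]}\in d^{-1}\ZZ.
\end{equation}
To bound $s$, take an abelian subgroup $B\leq M_i$ of index at most $n^2$. If $B$ meets $\Omega$, then $E_i^*$ contains $B\setminus Z$, which is at least half of $B$. Otherwise $\sharp M_i\leq n^2c$. In both cases $\sharp E_i^*/\sharp M_i\geq1/(2n^2c)$, so $s\leq2n^2c$.

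Suppose that, for fixed $n$ and $r$, there is a sequence of such groups with $\alpha(L)\to\infty$. Then $[L:Z]\to\infty$. Along a subsequence, $s$ is constant and each $[M_i:Z]$ either is constant or tends to infinity. Let $I$ be the set of indices of the second kind. The quantity
$$\sum_{i\in I}\frac1{[M_i:Z]}-\frac1{[L:Z]}$$
tends to $0$, and by (\ref{eq:count}) it stays in a fixed coset of $d^{-1}\ZZ$. So it eventually vanishes. This forces $I=\{i\}$ and $M_i=L$, whence $\alpha(L)\leq n^2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:groups}}
Let $\mathcal C_k$ be the collection of all centralizers $C_G(x_1,\dots,x_k)$ of chains of length $k$ in admissible groups. Thus $\mathcal C_0$ consists of all admissible groups, and $\mathcal C_k$ is empty for large $k$ by Lemma \ref{lemma:chains}. It suffices to prove that if $\alpha\leq n$ on $\mathcal C_{k+1}$, then $\alpha$ is bounded on $\mathcal C_k$ (in terms of $n$, $J$ and $r$). We may assume that $n\geq Jm^r$.

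Take $H\in\mathcal C_k$, and set $L=[H,H]$ and $Z=L\cap Z(H)$. By Lemma \ref{lemma:transfer}(2), $\sharp Z\leq m^r$. Any $g\in L\setminus Z$ has a power $x\notin Z$ of prime power order. This $x$ extends the chain defining $H$, whose terms are central in $H$. Therefore
$$\alpha(C_L(g))\leq\alpha(C_H(x))\leq n.$$
By Lemmas \ref{lemma:count} and \ref{lemma:powers}(1), $L$ has a characteristic abelian subgroup $A$ of bounded index. The elements of $H$ acting trivially on both $A$ and $L/A$ form a subgroup $H_0$ of index at most $J\cdot[L:A]!$. This subgroup is nilpotent, since $[H_0,H_0]\leq L$, $[H_0,L]\leq A$ and $[H_0,A]=1$. So $\alpha(H_0)\leq J$, and $\alpha(H)$ is bounded.
\qed

\section{Invariant surfaces and their normal bundles}
\label{s:surfaces}

In Sections \ref{s:surfaces}--\ref{s:free}, $G$ denotes a CT group.

\begin{lemma}
\label{lemma:surface}
Suppose that $H\leq G$ preserves a closed connected surface $F\subset X$, and let $Z\leq H$ be the cyclic subgroup fixing $F$ pointwise.
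\begin{enumerate}
\item If $\chi(F)\neq0$, then $\alpha(H)$ is bounded in terms of $\chi(F)$.
\item If $\chi(F)=0$, then $H$ has a subgroup $H_0$ of index at most $12$ with
$$[H_0,H_0]\leq Z\leq Z(H_0),\qquad\alpha(H_0)\leq\sharp[H_0,H_0].$$
If $F$ is a torus and $F\cdot F=0$, then $H_0$ is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be $F$ if $F$ is orientable, and its orientation cover otherwise. Let $N\to\Sigma$ be the pullback of the normal bundle of $F$. The action of $H$ lifts canonically to an effective action on $N$. Orient $\Sigma$. The metric then makes $\Sigma$ a Riemann surface and $N$ a Hermitian line bundle. A subgroup $H^+$ of index at most $2$ preserves these structures.

(1) The group $H^+$ has an orbit in $\Sigma$ with at most $\max\{12,42|\chi(\Sigma)|\}$ points, by Hurwitz's bound or by the list of finite rotation groups of the sphere. The stabilizer of a point of $\Sigma$ embeds in $\SO(2)\times\SO(2)$, so it is abelian.

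(2) Here $\Sigma=\CC/\Lambda$, and the subgroup $H_0\leq H^+$ acting by translations has index at most $6$ in $H^+$. The elements of $Z$ act on $N$ as constant roots of unity, so they are central in $H_0$. A finite group of translations is abelian and has two generators. Hence $H_0=\la Z,a,b\ra$ for some $a,b$, and $[H_0,H_0]$ is generated by $[a,b]\in Z$. If $[a,b]$ has order $n$, then $\la Z,a,b^n\ra$ is abelian of index at most $n$.

If $F$ is a torus with $F\cdot F=0$, then $N$ is trivial, so it has a flat unitary connection. Averaging it gives an $H_0$-invariant flat connection, since curvature is an affine function of the connection. Trivialize the pullback of $N$ to $\CC$ by a parallel section. Then $a$ and $b$ lift to maps of the form $(w,v)\mapsto(w+\mu,\lambda v)$ with $\mu,\lambda$ constant, and such maps commute.
\end{proof}

Call an embedded torus $T\subset X$ {\bf exceptional} (for $G$) if $T\cdot T\neq0$ and $T$ is fixed pointwise by an element of $G$ of order greater than $6j_0$.

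\begin{lemma}
\label{lemma:normalizer}
Let $P\leq G$ be a nontrivial $p$-group. If some connected component of $X^P$ is not an exceptional torus, then $\alpha(N_G(P))$ is bounded.
\end{lemma}
\begin{proof}
Let $F$ be such a component. By Smith theory, $|\chi(F)|\leq D$ and the stabilizer of $F$ in $N_G(P)$ has index at most $D$. If $F$ is a point, apply Jordan's theorem. Otherwise apply Lemma \ref{lemma:surface}, noting that $\sharp Z\leq2$ if $F$ is a Klein bottle, and $\sharp Z\leq6j_0$ if $F$ is a torus with $F\cdot F\neq0$.
\end{proof}

\begin{lemma}
\label{lemma:invariant}
Every exceptional torus $T$ is $G$-invariant. Each element of $[G,G]$ fixes either all points of $T$ or none.
\end{lemma}
\begin{proof}
Identify $T$ conformally with $\CC/\Lambda$. The class of $T$ in $H_2(X;\QQ)$ is nonzero and $G$-invariant. So any element of $G$ which preserves $T$ also preserves its orientation, and acts on it as $w\mapsto\lambda w+\mu$, where $\lambda$ is a root of unity of order at most $6$. Commutators of such maps are translations, so the second assertion follows from the first.

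Let $g\in G$ fix $T$ pointwise and have order greater than $6j_0$, and let $h\in G$. Since $hT\cdot T=T\cdot T\neq0$, there is a point $x\in T\cap hT$. By Jordan's theorem for $G_x$, there is $1\leq k\leq j_0$ such that $u=g^k$ and $v=hg^kh^{-1}$ commute. Both have order greater than $6$.

Now $v$ permutes the components of $X^u$ and fixes $x$, so it preserves the component $T$. As $v$ has a fixed point in $T$, some power $v^l$ with $1\leq l\leq6$ fixes $T$ pointwise. But $v^l\neq1$, and $v^l$ also fixes $hT$ pointwise. So $T$ and $hT$ are both the component of $X^{v^l}$ through $x$.
\end{proof}

\section{Non-free actions}
\label{s:nonfree}

\begin{lemma}
\label{lemma:nonfree}
Suppose that there is no exceptional torus. If an abelian subgroup $A\leq G$ does not act freely on $X$, then $\sharp W_G(A)$ is bounded.
\end{lemma}
\begin{proof}
Put $N=N_G(A)$. We claim that there is a nontrivial $p$-group $P\leq A$, for some prime $p$, such that $X^P\neq\emptyset$ and $P$ has a bounded number of $N$-conjugates. Granting this, Lemma \ref{lemma:normalizer} gives $\alpha(N)\leq n$ for a bounded $n$. By Lemma \ref{lemma:powers}(1), the subgroup $N^{n!}$ has bounded index and centralizes $A^{n!}$. Lemma \ref{lemma:powers}(2) then bounds $\sharp W_G(A)$.

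To prove the claim, choose $p$ so that the $p$-torsion $V\leq A$ does not act freely. The group $V$ is normal in $N$ and has order at most $p^r$. If $p\leq D$, then $V$ has a bounded number of subgroups, and we are done. If $X^V\neq\emptyset$, take $P=V$.

Assume then that $p>D$ and $X^V=\emptyset$. All stabilizers $V_x$ are cyclic. Otherwise $X^{V_x}$ would contain no surface, so it would consist of at most $D<p$ points, and $V$ would fix each of them. Thus the set where $V$ does not act freely is the disjoint union of the $V$-invariant sets $X^P$, for $P\leq V$ of order $p$. Since $\dim X=4$, restriction in equivariant cohomology gives an isomorphism
$$H^5_V(X;\ZZ/p)\simeq\bigoplus_P H^5_V(X^P;\ZZ/p).$$
As $p>\tau$, the group $V$ acts trivially on $H^*(X;\ZZ/p)$, and the Serre spectral sequence bounds the dimension of the left hand side by $6^rD$. Writing $V=P\times V'$, K\"unneth's formula shows that the summand indexed by $P$ contains $H^5(P;\ZZ/p)\otimes H^0_{V'}(X^P;\ZZ/p)$. This is nonzero whenever $X^P\neq\emptyset$. So at most $6^rD$ subgroups $P\leq V$ of order $p$ have fixed points, and any of them proves the claim.
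\end{proof}

\section{Free actions}
\label{s:free}

For $\Gamma\leq G$ consider the Serre spectral sequence of the Borel construction,
$$E_2^{i,j}=H^i(\Gamma;H^j(X))\Longrightarrow H^{i+j}_\Gamma(X).$$
It is multiplicative, and compatible with restriction to subgroups and with the action of $N_G(\Gamma)$. Since $H^1(X)$ is free abelian, there are natural identifications
$$E_2^{2,0}=\Hom(\Gamma,\QQ/\ZZ),\qquad E_2^{2,1}=\Hom(\Gamma,H^1(X)\otimes\QQ/\ZZ).$$
If $\Gamma$ acts freely, then $H^*_\Gamma(X)$ is the cohomology of the closed oriented $4$-manifold $X/\Gamma$.

\begin{lemma}
\label{lemma:b2-nonzero}
If $b_2(X)\neq0$ and an abelian subgroup $A\leq G$ acts freely, then $W_G(A)=1$.
\end{lemma}
\begin{proof}
Since $[N_G(A),A]\leq A\cap[G,G]$, it suffices to show that every cyclic subgroup $\Gamma\leq A\cap[G,G]$ is trivial. For $\Gamma$, the differential $d_2$ vanishes on $E_2^{0,2}=H^2(X)$, because its values are restrictions of homomorphisms from $G$ to an abelian group. The differential $d_3$ vanishes on $E_3^{0,2}$ because $H^3(\Gamma)=0$. So $H^2(X/\Gamma)\to H^2(X)$ is onto.

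By Poincar\'e duality, a generator of $H^4(X)$ is a product of two classes of degree $2$. Hence $H^4(X/\Gamma)\to H^4(X)$ is onto as well. Thus the covering $X\to X/\Gamma$ has degree $1$.
\end{proof}

We now define a normal subgroup $K\leq G$ with $G/K$ cyclic. If $b_1(X)\neq1$, put $K=G$. If $b_1(X)=1$, let $\theta$ generate $H^1(X)$, and let $K$ be the kernel of $d_2\theta\in\Hom(G,\QQ/\ZZ)$. This character plays the role of the rotation morphism of \cite{MSC}.

\begin{lemma}
\label{lemma:b2-zero}
If $b_2(X)=0$ and an abelian subgroup $A\leq K$ acts freely, then $A^{\tau^3}$ is cyclic, and $h^2$ centralizes it for every $h\in N_G(A)$.
\end{lemma}
\begin{proof}
We may assume that $A\neq1$. Then $\chi(X)=0$ by Lefschetz's fixed point theorem, so $b_1(X)=b_3(X)=1$.

In the spectral sequence for $A$, the finite group $E_\infty^{4,0}$ embeds in $H^4(X/A)\simeq\ZZ$, so it vanishes. Since $d_2\theta=0$, multiplicativity shows that $d_2$ vanishes on $E_2^{2,1}$, so $E_3^{4,0}=H^4(A)$. Let $I\leq H^4(A)$ be the image of $d_3$. We have $\tau I=0$, because $\tau$ kills $E_2^{1,2}=\Hom(A,H^2(X))$. The only remaining differential, $d_4:E_4^{0,3}\to H^4(A)/I$, must be onto. Multiplying by $\tau$, we get an $N_G(A)$-equivariant surjection from the subgroup $E_4^{0,3}\leq H^3(X)$ onto $\tau H^4(A)$. As $\tau H^3(X)\simeq\ZZ$, we conclude that
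\begin{equation}
\label{eq:H4}
\tau^2H^4(A)\text{ is cyclic, and $N_G(A)$ acts trivially on }\tau H^4(A).
\end{equation}

Decomposing $A$ into cyclic factors shows that $H^4(A)$ contains a copy of $A$. So $B=A^{\tau^2}$ is cyclic. Any $h\in N_G(A)$ acts on $B$ as the $k$-th power map for some $k$. The group $H^4(B)\simeq\ZZ/\sharp B$ is generated by the square of a generator of $H^2(B)=\Hom(B,\QQ/\ZZ)$, so this map induces multiplication by $k^2$ on it. Applying (\ref{eq:H4}) to $B$ in place of $A$, we find that $\sharp B$ divides $\tau(k^2-1)$. So $h^2$ centralizes $B^\tau=A^{\tau^3}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:torus}}
\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:torus}}
By Lemma \ref{lemma:invariant}, it suffices to bound $\alpha(G)$ when $G$ is a CT group with no exceptional torus. Let $K$ be as in Section \ref{s:free}.

We claim that $\sharp W_G(A)$ is bounded for all abelian $A\leq K$. By Lemmas \ref{lemma:nonfree} and \ref{lemma:b2-nonzero}, we may assume that $A$ acts freely and that $b_2(X)=0$. By Lemma \ref{lemma:powers}(2), it is enough to bound the order of the image $Q$ of $N_G(A)$ in $\Aut(A^{\tau^3})$. By Lemma \ref{lemma:b2-zero}, $Q$ is an elementary abelian $2$-group of automorphisms of a cyclic group.

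If $A$ is a $2$-group, then $\sharp Q\leq4$. So the claim holds for all abelian $2$-subgroups of $K$. For general $A$, let $S$ be a Sylow $2$-subgroup of $N_G(A)$. By the case just settled, a maximal normal abelian subgroup of $S\cap K$ has bounded index in $S\cap K$. That subgroup can be generated by $r$ elements, and $S/(S\cap K)$ is cyclic. Hence $S$ has a bounded number of generators. Since $S$ surjects onto $Q$, the claim follows.

By Theorem \ref{thm:groups} and Lemma \ref{lemma:powers}(1), $K$ has a characteristic abelian subgroup $A$ of bounded index. Choose $g\in G$ generating $G/K$, and put $k=\sharp W_G(A)$. Then $\la A,g^k\ra$ is abelian and has index at most $k[K:A]$ in $G$.
\qed

\subsection{Proof of Theorem \ref{thm:main}}
\label{ss:main}
We no longer assume that $X$ is orientable. Let $Y=X$ if it is. Otherwise let $Y$ be the orientation cover of $X$, with deck involution $\sigma$, and lift the action of $G$ canonically to $Y$; the lift commutes with $\sigma$. We apply the previous results to $Y$. Passing to a subgroup of bounded index, we may assume that $G$ is a CT group on $Y$.

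Let $C_0\geq2$ be at least as large as the bounds in Theorem \ref{thm:torus} and Lemma \ref{lemma:normalizer}. If $\alpha(G)\leq12C_0$, take for $G_0$ an abelian subgroup of smallest index. Otherwise $G$ preserves a torus in $Y$. By Lemma \ref{lemma:surface}(2), it has a subgroup $G_0$ of index at most $12$ such that $[G_0,G_0]=\la z\ra$ is cyclic and central in $G_0$, and
$$\sharp\la z\ra\geq\alpha(G_0)>C_0\geq2.$$
This proves (1) and (2).

For (3), choose a subgroup $P\leq\la z^2\ra$ of prime order. Since $G_0\leq N_G(P)$ and $\alpha(G_0)>C_0$, Lemma \ref{lemma:normalizer} shows that all components of $Y^P$ are exceptional tori. By Lemma \ref{lemma:invariant}, each of them is $G$-invariant, and $Y^z\subseteq Y^P$ is the union of some of them. This proves (3) if $X$ is orientable.

If $X$ is not orientable, then $\sigma$ permutes the components of $Y^P$ and changes the sign of their self-intersections. So $\sigma T\cap T=\emptyset$ for each component $T$, and $T$ embeds in $X$. Suppose that $y\in Y$ lies over a point of $X^z$. Then $zy\in\{y,\sigma y\}$, so $z^2y=y$, and $y$ lies in some component $T$ of $Y^P$. Since $zy\in T$ and $\sigma y\notin T$, we have $zy=y$. Therefore $X^z=Y^z/\sigma$ is a disjoint union of embedded tori.
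\qed

\begin{thebibliography}{CPS2}

\bibitem[Bo]{Bo} A. Borel, \emph{Seminar on transformation groups}, Ann. of Math. Studies 46, Princeton University Press, 1960.

\bibitem[Br]{Br} E. Breuillard, An exposition of Jordan's original proof of his theorem on finite subgroups of $\operatorname{GL}_n(\CC)$, \emph{Model Theory} {\bf 2} (2023), 429--447.

\bibitem[CPS1]{CPS1} B. Csik\'os, L. Pyber, E. Szab\'o, Diffeomorphism groups of compact $4$-manifolds are not always Jordan, arXiv:1411.7524.

\bibitem[CPS2]{CPS2} B. Csik\'os, L. Pyber, E. Szab\'o, Finite subgroups of the homeomorphism group of a compact topological manifold are almost nilpotent, arXiv:2204.13375.

\bibitem[MS]{MS} L.N. Mann, J.C. Su, Actions of elementary $p$-groups on manifolds, \emph{Trans. Amer. Math. Soc.} {\bf 106} (1963), 115--126.

\bibitem[M1]{M1} I. Mundet i Riera, Finite group actions on $4$-manifolds with nonzero Euler characteristic, \emph{Math. Z.} {\bf 282} (2016), 25--42; arXiv:1312.3149.

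\bibitem[M2]{M2} I. Mundet i Riera, Finite groups acting symplectically on $T^2\times S^2$, \emph{Trans. Amer. Math. Soc.} {\bf 369} (2017), 4457--4483.

\bibitem[M3]{M3} I. Mundet i Riera, Actions of large finite groups on manifolds, \emph{Internat. J. Math.} (2024); arXiv:2303.07784.

\bibitem[MSC]{MSC} I. Mundet i Riera, C. S\'aez--Calvo, Which finite groups act smoothly on a given $4$-manifold?, \emph{Trans. Amer. Math. Soc.} {\bf 375} (2022), 1207--1260; arXiv:1901.04223.

\bibitem[MT]{MT} I. Mundet i Riera, A. Turull, Boosting an analogue of Jordan's theorem for finite groups, \emph{Adv. Math.} {\bf 272} (2015), 820--836; arXiv:1310.6518.

\bibitem[Rob]{Rob} D.J.S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem[W]{W} H. Wielandt, Zum Satz von Sylow, \emph{Math. Z.} {\bf 60} (1954), 407--408.

\bibitem[Z]{Z} H. Zassenhaus, A group-theoretic proof of a theorem of Maclagan-Wedderburn, \emph{Proc. Glasgow Math. Assoc.} {\bf 1} (1952), 53--63.

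\end{thebibliography}

\end{document}
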